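# Two Collet–Eckmann counterexamples from the substitution $z\mapsto z^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihalache proved that the Topological Collet–Eckmann condition does not imply the Collet–Eckmann condition for recurrent critical points. He also proved that the latter condition is not a topological invariant of interval maps with negative Schwarzian derivative. We give short, elementary proofs of both theorems. In each case the counterexample is the quotient of an odd Collet–Eckmann polynomial by its symmetry.

## 1. Introduction

A critical point $c$ of a map $F$ is *Collet–Eckmann* (CE) if $|(F^n)'(F(c))|\ge C\lambda^n$ for all $n\ge0$, with $C>0$ and $\lambda>1$. It is *recurrent* if it is a limit point of its own orbit.

An interval map is *RCE* if all its recurrent critical points are CE. A rational map is *RCE* if it has no parabolic cycle and all recurrent critical points in its Julia set $J(F)$ are CE.

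A rational map satisfies *ExpShrink* if there are $r>0$ and $\lambda>1$ such that, for all $z\in J(F)$ and $n\ge1$, every component of $F^{-n}(B(z,r))$ has diameter less than $\lambda^{-n}$. By [PRS, Main Theorem], ExpShrink is equivalent to the Topological Collet–Eckmann condition (TCE). As in [M2], we work with ExpShrink.

### Known results

For rational maps, CE implies TCE [GS, PR, PRS], and so does RCE [M1]. For S-unimodal maps, CE is a topological invariant [NP]. Przytycki, Rivera-Letelier and Smirnov [PRS] showed that with several critical points, TCE does not imply CE and CE is not a topological invariant. Their examples have non-recurrent critical points. Both statements become true under slow recurrence assumptions [LW, L, B].

Graczyk asked whether TCE implies RCE, and Świątek [S] conjectured that RCE is a topological invariant of analytic multimodal maps with negative Schwarzian derivative. Mihalache [M2] disproved both. I know of no other proof of his two theorems.

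His proof first develops kneading theory in bimodal families and runs an induction with two kinds of steps. For the first theorem, ExpShrink must then be established for a cubic that is not CE. This takes a telescope construction with three types of blocks, interlocked with the choice of the parameter. For the second, families of degrees 3 and 7 are followed in parallel, and the conjugacy comes from kneading theory and the absence of wandering intervals.

### What is new

For $\ell\in\{1,2\}$ and $a>0$, put
$$P_a(z)=az(1-z^2)^\ell,\qquad Q_a(z)=a^2z(1-z)^{2\ell}.$$
We prove Mihalache's theorems in the following form.

**Theorem A.** *Let $\ell=1$. For some $a$, the real cubic polynomial $Q_a$ satisfies ExpShrink, hence TCE, but is not RCE.*

**Theorem B.** *Let $\ell=2$. For some $a$ and $\beta$, the polynomials $P_a:[0,\beta]\to[0,\beta]$ and $Q_a:[0,\beta^2]\to[0,\beta^2]$ are bimodal, fix the endpoints, have negative Schwarzian derivative, and are conjugate by $x\mapsto x^2$. Both critical points of $P_a$ in $[0,\beta]$ are CE, but $Q_a$ is not RCE. Thus RCE is not a topological invariant of analytic S-multimodal maps.*

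The new ingredient is the use of the identity $Q_a(z^2)=P_a(z)^2$. Iterating and differentiating it gives
$$Q_a^n(z^2)=P_a^n(z)^2,\qquad z\,(Q_a^n)'(z^2)=P_a^n(z)\,(P_a^n)'(z).\tag{1}$$
So $Q_a$ fails to be CE if the critical orbit of $P_a$ comes sufficiently close to the repelling fixed point $0$. This can happen while $P_a$ remains CE. The proof simplifies in three ways.

* One perturbation lemma, based on the intermediate value theorem, gives the parameters for both theorems.
* The conjugacy in Theorem B is explicit, so no kneading theory or wandering interval theorem is needed.
* In Theorem A, shrinking is proved for the CE map $P_a$, by a short direct argument, and then pushed down to $Q_a$. There is no telescope.

The proofs use only elementary analysis and Baire's theorem. None of the results quoted above is used, except to rename ExpShrink as TCE.

Several ideas are borrowed. Identities such as $Q_a(z^2)=P_a(z)^2$ go back to Ritt [R]. Destroying CE by close approaches to another critical point is the mechanism of [PRS] and [M2]. As in [M2], we pay for each close approach by a long stay near a repelling fixed point. Lemma 5 is the binding argument of Benedicks and Carleson [BC], with a stopping rule like that of [BLS].

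## 2. The parameter

Fix $\ell\in\{1,2\}$. We often omit $a$ from the notation. We have
$$P'(z)=a(1-z^2)^{\ell-1}\bigl(1-(2\ell+1)z^2\bigr),\qquad Q'(z)=a^2(1-z)^{2\ell-1}\bigl(1-(2\ell+1)z\bigr).$$
Put
$$c=(2\ell+1)^{-1/2},\qquad v=P(c),\qquad x_n=|P^n(v)|,\qquad D_n=|(P^n)'(v)|.$$
Since $P$ is odd, $x_n$ is the orbit of $v$ under the map $f=|P|$ of $[0,\infty)$. For $a>1$, the positive fixed points of $f$ are
$$p=(1-a^{-1/\ell})^{1/2},\qquad \beta=(1+a^{-1/\ell})^{1/2}.$$
As $a$ grows, $v$ increases linearly and $\beta$ decreases. Let $a_*$ be the parameter at which $v=\beta$. If $\ell=1$, then $a_*=3$. If $\ell=2$, then $a_*>4$, because $v^2=4096/3125<3/2=\beta^2$ at $a=4$. Let
$$A=(\sqrt8,3)\ \text{ if }\ell=1,\qquad A=(4,a_*)\ \text{ if }\ell=2.$$

**Proposition 1.** *There are parameters $a\in A$, arbitrarily close to $a_*$, such that*
$$D_n\ge(4/3)^n\ \text{ for all }n,\qquad \inf_n|x_n-c|=0,\qquad \inf_n D_nx_n=0.\tag{2}$$

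### Inverse branches

Let $\mu=|f'(p)|$ and $\xi=(\ell+1)^{-1/2}$. For $a\in A$ we have
$$f(\xi)>1,\qquad \tfrac32\,a^{1-1/\ell}\le\mu<a,\qquad p/\beta\ge1/\sqrt3.\tag{3}$$
Indeed, for $\ell=1$ we have $f(\xi)=a/\sqrt8$ and $\mu=2a-3$. For $\ell=2$ we have $f(\xi)=4a/(9\sqrt3)$ and $\mu=4\sqrt a-5$. The last inequality is equivalent to $a^{1/\ell}\ge2$.

In particular $1<v<\beta$, so $f$ maps $[0,\beta]$ into itself. Its three monotone branches have inverses
$$\varphi:[0,v]\to[0,c],\qquad \psi:[0,v]\to[c,1],\qquad \chi:[0,\beta]\to[1,\beta],$$
which depend continuously on $a$. The branch $\psi$ is decreasing. The iterates of these branches behave as follows.

* On $(0,c]$ we have $f(x)/x\ge v/c>1/c$. So $\varphi(x)\le cx$, and $\varphi^j\to0$ geometrically.
* On $(c,1)$ the function $|xf'(x)/f(x)|=((2\ell+1)x^2-1)/(1-x^2)$ is increasing, and it equals $1$ at $\xi$. By (3), $\psi([c,1])$ is a compact subset of $(\xi,1)$. So $\psi$ is a strict contraction of $[c,1]$ in the coordinate $\log x$, and $\psi^j\to p$ geometrically.
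* On $[1,\beta)$ we have $f(x)<x$. So $\chi^j(p)$ increases to $\beta$.

The two geometric convergences are uniform on $[0,1]$ and locally uniform in $a$.

The next lemma describes an orbit that spends about $m$ steps near $p$, passes close to $1$, spends about $m$ steps near $0$, and arrives at a prescribed point $y$.

**Lemma 2.** *Let $w=\psi^m(\varphi^m(y))$, where $m\ge1$. The following hold uniformly for $(a,y)$ in any compact subset of $A\times(0,1)$.*

1. *$w\to p$ as $m\to\infty$, and $w-p$ has the sign of $(-1)^{m+1}$.*
2. *$|(f^j)'(w)|\ge C^{-1}(3/2)^j$ for $0\le j\le2m$, with $C$ independent of $m$.*
3. *$|(f^m)'(w)|\,f^m(w)\to0$ as $m\to\infty$.*

*Proof.* Put $u=\varphi^m(y)=f^m(w)$. Part 1 holds because $\psi^m\to p$, $u<p$, and $\psi$ is decreasing and fixes $p$.

Write $\asymp$ for equality up to a factor bounded away from $0$ and $\infty$, uniformly in $m,j,a,y$. Each of the positive numbers
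$$\frac{\varphi^{i-1}(y)}{a\,\varphi^i(y)}\quad(i\ge1),\qquad \frac{f'(\varphi^i(y))}{a}\quad(i\ge1),\qquad \frac{|f'(\psi^i(u))|}{\mu}\quad(i\ge2)$$
is $\asymp1$, and they tend to $1$ geometrically in $i$. Taking products gives
$$u\asymp a^{-m},\qquad (f^j)'(u)\asymp a^j\quad(0\le j\le m),\qquad |(f^j)'(w)|\asymp\mu^j\quad(0\le j<m).$$
The one remaining factor is the derivative at $\psi(u)$. Since $P$ has a zero of order $\ell$ at $1$,
$$|f'(\psi(u))|\asymp(1-\psi(u))^{\ell-1}\asymp u^{1-1/\ell}.$$
Therefore
$$|(f^m)'(w)|\asymp\bigl(\mu/a^{1-1/\ell}\bigr)^m,\qquad |(f^m)'(w)|\,u\asymp(\mu/a)^m.$$
Parts 2 and 3 now follow from (3). ∎

### Perturbation

Call $a\in A$ *good* if $x_N=p$ for some $N$, and $D_n>(4/3)^n$ for all $n\ge1$.

**Lemma 3.** *Let $a$ be good and let $\varepsilon>0$. Arbitrarily close to $a$ there are good parameters for which*
$$\inf_n|x_n-c|<\varepsilon,\qquad \inf_nD_nx_n<\varepsilon.\tag{4}$$

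*Proof.* Let $x_N(a)=p(a)$.

*Step 1: a preimage of $p$ near $c$.* Near $c$, the map $f_a^{N+1}$ is a nonconstant polynomial sending $c$ to $p$. So it maps a short interval $(c-\varepsilon',c)$, with $\varepsilon'<\varepsilon$, diffeomorphically onto an interval with endpoint $p$. By Lemma 2(1), this image contains $\psi^k(\varphi^k(p))$ for some $k\ge1$. Hence, with $T=N+1+2k$, there is $y\in(c-\varepsilon',c)$ such that
$$f_a^T(y)=p,\qquad (f_a^T)'(y)\ne0.$$
By the implicit function theorem, $y$ extends to a continuous function $y(b)$ with the same properties for $f_b$, on some interval $[a,a']\subset A$ with $a'>a$.

*Step 2: the new parameter.* For $b\in[a,a']$ put
$$g(b)=x_N(b)-p(b),\qquad h_m(b)=\psi_b^m\bigl(\varphi_b^m(y(b))\bigr)-p(b).$$
The function $x_N(b)^2$ is a polynomial in $b$. The function $p(b)^2=1-b^{-1/\ell}$ is analytic and is not a polynomial. So the zero of $g$ at $a$ is isolated. Decrease $a'$ so that $g$ has constant nonzero sign on $(a,a']$.

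By Lemma 2(1), for all large $m$ of the right parity, $h_m$ has that same sign on $[a,a']$ and $|h_m(a')|<|g(a')|$. Then $g-h_m$ has opposite signs at $a$ and $a'$, so it vanishes at some $b_m\in(a,a')$. Since $h_m\to0$ uniformly, $g(b_m)\to0$, and therefore $b_m\to a$.

*Step 3: verification.* For the parameter $b_m$, the orbit of $v$ consists of four pieces:

* $N$ initial steps;
* the $2m$ steps of Lemma 2, ending at $y(b_m)$;
* $T$ steps from $y(b_m)$ to $p$;
* the fixed point $p$, where $\mu\ge3/2$.

As $m\to\infty$, the $N+T$ derivatives along the first and third pieces converge to nonzero limits. So Lemma 2(2) gives a constant $C'$ such that
$$D_n(b_m)\ge (3/2)^n/C'\qquad\text{for all $n$ and all large $m$.}$$
Thus $D_n(b_m)>(4/3)^n$ for $n\ge n_0$, with $n_0$ independent of $m$. For $1\le n<n_0$ the same inequality holds for large $m$ by continuity, because $a$ is good. So $b_m$ is good for large $m$.

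Finally, $x_{N+2m}(b_m)=y(b_m)$ is within $\varepsilon$ of $c$, and $D_{N+m}(b_m)\,x_{N+m}(b_m)\to0$ by Lemma 2(3). ∎

*Proof of Proposition 1.* We first show that good parameters accumulate at $a_*$. Given $a_0\in A$, choose $k$ such that $v<\chi^k(p)$ at $a_0$. At $a_*$ we have $v=\beta>\chi^k(p)$. So $v=\chi^k(p)$ for some $a\in(a_0,a_*)$. For this parameter $x_k=p$. For $j<k$ we have $x_j\in(1,\beta)$, so by (3)
$$|f'(x_j)|=\frac{(2\ell+1)x_j^2-1}{x_j^2-1}\cdot\frac{x_{j+1}}{x_j}\ge\frac{3p}{\beta}\ge\sqrt3.$$
Since also $\mu\ge3/2$, this parameter is good.

Let $X$ be the closure in $A$ of the set of good parameters. It is locally compact, and $D_n\ge(4/3)^n$ on $X$ by continuity. For each $\varepsilon>0$, condition (4) defines an open subset of $X$, which is dense by Lemma 3. Applying Baire's theorem with $\varepsilon=1,\frac12,\frac13,\dots$, we see that (2) holds on a dense subset of $X$. ∎

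## 3. Failure of RCE, and the proof of Theorem B

For a polynomial $F$, let $K(F)$ be the set of complex points with bounded orbit, so that $J(F)=\partial K(F)$. Put $\pi(z)=z^2$. By (1), $K(P)=\pi^{-1}(K(Q))$.

**Lemma 4.** *If $a\in A$ satisfies (2), then the critical point $c^2$ of $Q$ is recurrent, is not CE, and lies in $J(Q)$. So $Q$ is not RCE, either as a rational map or as a map of $[0,\beta^2]$.*

*Proof.* We have $Q(c^2)=v^2$, and by (1),
$$Q^n(v^2)=x_n^2,\qquad |(Q^n)'(v^2)|=D_nx_n/v.$$
Since $D_{n+1}\ne0$, no $x_n$ equals $c$. So (2) shows that $c^2$ is recurrent and not CE.

The orbit of $v^2$ is bounded. If $v^2$ were interior to $K(Q)$, then $v$ would be interior to $K(P)$, and Cauchy's estimate would bound $D_n$. Hence $v^2\in J(Q)$, and so $c^2\in J(Q)$. ∎

*Proof of Theorem B.* Let $\ell=2$ and take $a$ from Proposition 1. On $[0,\beta]$ we have $P=f$. This map fixes $0$ and $\beta$ and has turning points $c$ and $1$. By (1), the homeomorphism $x\mapsto x^2$ conjugates it to $Q$ on $[0,\beta^2]$.

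The critical point $c$ of $P$ is CE by (2). The critical point $1$ is CE because $P(1)=0=P(0)$ and $P'(0)=a>1$. The map $Q$ is not RCE, by Lemma 4.

Finally, for $F=P$ or $F=Q$, all roots $t_i$ of $F'$ are real. Counting them with multiplicity,
$$SF=\Bigl(\frac{F''}{F'}\Bigr)'-\frac12\Bigl(\frac{F''}{F'}\Bigr)^2=-\sum_i\frac1{(x-t_i)^2}-\frac12\Bigl(\sum_i\frac1{x-t_i}\Bigr)^2<0.\qquad∎$$

If both intervals are rescaled linearly to $[0,1]$, the conjugacy is still $x\mapsto x^2$.

## 4. Proof of Theorem A

Now let $\ell=1$, so that $P(z)=az(1-z^2)$ and $c=1/\sqrt3$. Under (2), both critical points $\pm c$ of $P$ are CE. One could now quote the classical theorem that CE implies ExpShrink and go straight to the last step of this section. Instead we prove the case we need, using that $a$ can be taken close to the Chebyshev parameter $3$.

Write $|W|$ for the Euclidean diameter of a set $W$, and put $\kappa=1.1$. Call a continuum (a compact connected set) $W\subset\mathbb C$ *stretched* if
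$$\kappa^q|W|\le|P^q(W)|\le1\qquad\text{for some }q\ge1.$$

**Lemma 5.** *There is $\delta>0$ such that, for every $a\in A$ satisfying (2), every continuum in $B(c,\delta)$ or $B(-c,\delta)$ is stretched.*

*Proof.* By symmetry, assume $W\subset B(c,\delta)$, with $\delta\le1/5$ and $|W|>0$. Let $\rho=\max_{z\in W}|z-c|$ and $t=6\rho^2$.

*The first iterate.* We have
$$P(c+\zeta)=v-a(\sqrt3\,\zeta^2+\zeta^3),$$
so $P(W)$ lies in the disc $\Delta=B(v,t)$. Choose $c+\zeta_0\in W$ with $|\zeta_0|=\rho$. By connectedness there is $c+\zeta_1\in W$ with $|\zeta_0-\zeta_1|=|W|/2\le\rho$. Then $|\zeta_0+\zeta_1|\ge\rho$. Comparing the images of these two points gives
$$|P(W)|\ge a\,\frac{|W|}2\,(\sqrt3\,\rho-3\rho^2)\ge\rho\,|W|.\tag{5}$$

*Following the critical orbit.* Put $v_j=P^j(v)$ and $\sigma_j=|P'(v_j)|=D_{j+1}/D_j$. Since $v_j\in[-\beta,\beta]$, we have $|v_j|<3/2$ and $\sigma_j\le2a+3\le9$. Let $\eta=10^{-3}$, and let $n\ge0$ be the least integer such that
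$$tD_n>\frac{\eta\,\sigma_n}{(n+1)^2},\qquad\text{equivalently}\qquad tD_n^2>\frac{\eta\,D_{n+1}}{(n+1)^2}.\tag{6}$$
It exists because $D_n\to\infty$. Since $1\le D_j\le9^j$, (6) forces $n\to\infty$ as $\rho\to0$, uniformly in $a$.

We claim that
$$\left|\frac{(P^j)'(z)}{(P^j)'(v)}-1\right|\le\frac12\qquad(z\in\Delta,\ 0\le j\le n).\tag{7}$$
Suppose this holds for all $i<j$. For such $i$, the minimality of $n$ gives
$$|P^i(z)-v_i|\le\tfrac32\,tD_i\le\tfrac32\,\eta\,\sigma_i/(i+1)^2<1.$$
If $|z'-v_i|\le1$, then $|P'(z')-P'(v_i)|\le36|z'-v_i|$. Hence
$$\left|\frac{P'(P^i(z))}{P'(v_i)}-1\right|\le\frac{54\eta}{(i+1)^2}.$$
These errors sum to less than $0.1$, and $e^{0.1}-1<1/2$. The chain rule now gives (7) for $j$.

By (7) and the convexity of $\Delta$, the map $P^n$ multiplies distances in $\Delta$ by factors between $D_n/2$ and $3D_n/2$. With (5) and (6), this yields
$$\frac{|P^{n+1}(W)|}{|W|}\ge\frac{\rho D_n}2\ge\frac{\sqrt{\eta/6}}{2(n+1)}\Bigl(\frac43\Bigr)^{(n+1)/2}.$$
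Since $\kappa^2<4/3$, the right side exceeds $\kappa^{n+1}$ once $\delta$ is small enough. Then also $n\ge1$, and by the minimality of $n$,
$$|P^{n+1}(W)|\le3tD_n\le27\,tD_{n-1}\le243\,\eta<1.\qquad∎$$

**Lemma 6.** *If $a\in A$ satisfies (2) and is close enough to $3$, there is $\varepsilon>0$ such that every continuum $W$ that meets $K(P)$ and has $|W|<\varepsilon$ is stretched.*

*Proof.* We have $P_3(2c\sin\theta)=2c\sin3\theta$ for all complex $\theta$. So $K(P_3)$ is the interval $I=[-2c,2c]$.

For each $x\in I\setminus\{\pm c\}$ there is $q\ge1$ with $|(P_3^q)'(x)|>\kappa^q$. For $x=\pm2c$, take $q=1$. Otherwise $x=2c\sin\theta$ with $\theta$ real and $\cos3\theta\ne0$. Since $|\cos3\tau|\ge2|\cos\tau|$ whenever $|\cos\tau|\le1/2$, some $q\ge1$ has $|\cos3^q\theta|>1/2$. Then
$$|(P_3^q)'(x)|=3^q\,\frac{|\cos3^q\theta|}{|\cos\theta|}>\frac{3^q}2>\kappa^q.$$

By continuity, there is an open disc $U_x$ about $x$ such that, for all $a$ near $3$, the map $P_a^q$ multiplies distances in $U_x$ by at least $\kappa^q$, and $|P_a^q(U_x)|\le1$. Cover $I$ by the two discs of Lemma 5 and finitely many discs $U_x$. If $a$ is near $3$ and satisfies (2), every continuum contained in one of these discs is stretched.

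The union $U$ of the discs contains $K(P_a)$ for $a$ near $3$. Indeed, points with $|z|>2$ escape under $P_a$. Each point of the compact set $\{|z|\le2\}\setminus U$ has a $P_3$-iterate of modulus greater than $2$, and this is an open condition in $(a,z)$.

Finally, by compactness, choose $\varepsilon$ so that each $B(z,\varepsilon)$ with $z\in K(P_a)$ lies in one of the discs. ∎

We need one more elementary fact. For each polynomial $R$ of degree $d\ge1$ there is a constant $C_R$ such that
$$|W|\le C_R\,|R(W)|^{1/d}\qquad\text{for every bounded connected set }W.\tag{8}$$
To see this, take $w\in R(W)$ and factor $R(z)-w=\alpha\prod(z-z_i)$. The connected set $W$ is covered by the $d$ closed discs of radius $(|R(W)|/|\alpha|)^{1/d}$ about the points $z_i$.

*Proof of Theorem A.* By Proposition 1, choose $a$ satisfying (2) and close enough to $3$ for Lemma 6. By Lemma 4, $Q$ is not RCE. It remains to prove ExpShrink.

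*Shrinking for $P$.* We claim that there is $r_0>0$ such that, for every $n\ge0$ and every continuum $W$ meeting $K(P)$,
$$|P^n(W)|\le r_0\quad\Longrightarrow\quad|W|\le\kappa^{-n}.\tag{9}$$
By (8), choose $n_0$ such that $|P(W)|\le\kappa^{-n_0}$ implies $|W|<\varepsilon$. By (8) again, choose $r_0$ such that (9) holds for $n\le n_0$.

Let $n>n_0$ and argue by induction. Suppose $|P^n(W)|\le r_0$. The induction hypothesis for $P(W)$ gives $|P(W)|\le\kappa^{-(n-1)}$, so $|W|<\varepsilon$. By Lemma 6, $W$ is stretched, say at time $q$. Now
$$\kappa^q|W|\le|P^q(W)|\le\kappa^{q-n}.$$
The second inequality is the induction hypothesis if $q\le n$, and follows from $|P^q(W)|\le1$ if $q>n$. This proves (9).

*Passing to $Q$.* Let $z\in J(Q)$, and let $V$ be a component of $Q^{-n}(B(z,r))$. Let $W$ be the closure of a component of $\pi^{-1}(V)$. A nonconstant polynomial maps each component of the preimage of a domain onto that domain. Hence $V$ meets $K(Q)$, we have $\pi(W)=\overline V$, and $W$ meets $K(P)$. By (1),
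$$|\pi(P^n(W))|=|Q^n(\overline V)|\le2r.$$
By (8) for $\pi$, we get $|P^n(W)|\le r_0$ if $r$ is small enough, independently of $z$ and $n$. Then $|W|\le\kappa^{-n}$ by (9). Points of $K(P)$ have modulus at most $2$, so points of $W$ have modulus at most $3$. Therefore
$$|V|=|\pi(W)|\le6\,\kappa^{-n}.$$

Fix $\lambda\in(1,\kappa)$. Then $|V|<\lambda^{-n}$ for all large $n$. By (8), decreasing $r$ makes this true for the finitely many remaining $n$ as well. The same adjustment works for the spherical metric, which is comparable to the Euclidean metric on bounded sets. So $Q$ satisfies ExpShrink. ∎

## References

[BC] M. Benedicks and L. Carleson, *On iterations of $1-ax^2$ on $(-1,1)$*, Ann. of Math. 122 (1985), 1–25.

[BLS] H. Bruin, S. Luzzatto and S. van Strien, *Decay of correlations in one-dimensional dynamics*, Ann. Sci. École Norm. Sup. 36 (2003), 621–646.

[B] M. Bylund, *Equivalence of Collet–Eckmann conditions for slowly recurrent rational maps*, arXiv:2209.05237.

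[GS] J. Graczyk and S. Smirnov, *Collet, Eckmann and Hölder*, Invent. Math. 133 (1998), 69–96.

[L] H. Li, *Topological invariance of the Collet–Eckmann condition for one-dimensional maps*, arXiv:1607.02010.

[LW] S. Luzzatto and L. Wang, *Topological invariance of generic non-uniformly expanding multimodal maps*, arXiv:math/0307030.

[M1] N. Mihalache, *Collet–Eckmann condition for recurrent critical orbits implies uniform hyperbolicity on periodic orbits*, Ergodic Theory Dynam. Systems 27 (2007), 1267–1286.

[M2] N. Mihalache, *Two counterexamples in rational and interval dynamics*, arXiv:0810.1474.

[NP] T. Nowicki and F. Przytycki, *Topological invariance of the Collet–Eckmann property for S-unimodal maps*, Fund. Math. 155 (1998), 33–43.

[PRS] F. Przytycki, J. Rivera-Letelier and S. Smirnov, *Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps*, Invent. Math. 151 (2003), 29–63.

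[PR] F. Przytycki and S. Rohde, *Porosity of Collet–Eckmann Julia sets*, Fund. Math. 155 (1998), 189–199.

[R] J. F. Ritt, *Prime and composite polynomials*, Trans. Amer. Math. Soc. 23 (1922), 51–66.

[S] G. Świątek, *Collet–Eckmann condition in one-dimensional dynamics*, in Smooth Ergodic Theory and Its Applications, Proc. Sympos. Pure Math. 69, Amer. Math. Soc., 2001.
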